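\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr D}
\newcommand{\Sp}{\mathscr S}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\sD}{\sigma_{\mathscr D}}
\newcommand{\tD}{\tilde\sigma_{\mathscr D}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Conditioned large deviations and Kac regularity]
{The rate function of a strong Feller Markov process conditioned to stay inside a subset, and Kac regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

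\begin{abstract}
Guillin, Nectoux and Wu proved a large deviation principle for the occupation measure of a strong Feller process conditioned to stay in an open set $\D$. They conjectured that its rate function is the Donsker--Varadhan entropy $J$ of the non-killed process, minus the infimum of $J$ over the probability measures on $\D$. We show that this is false in general, and that it is true if and only if $\D$ is Kac regular. Without any regularity of $\D$ and without reversibility, we prove that the rate of a measure $\beta$ is either $J(\beta)-\lambda_\D$ or $+\infty$, where $\lambda_\D$ is the exit rate, and we determine which case occurs. For continuous paths the criterion is that $J(\beta)$ be finite and that $\beta$ have zero flux through the boundary. We also lift the large deviation principle to the process level, under a Lyapunov condition on the killed process which is necessary and sufficient. The conjecture is verified on Lipschitz domains for overdamped and kinetic Langevin processes and for equations driven by a stable noise.
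\end{abstract}
\maketitle

\noindent{\it AMS 2020 Subject classifications.} 60F10, 60J25, 60J45.

\section{Introduction}

\subsection{Setting and purpose}
Consider a c\`adl\`ag Markov process $(X_t,t\ge0)$ on a Polish space $\Sp$, and a nonempty open set $\D\subset\Sp$. The exit time and the occupation measure are
$$
\sD=\inf\{t\ge0,\ X_t\notin\D\},\qquad L_T=\frac1T\int_0^T\delta_{X_s}\,ds .
$$
Under five conditions {\bf (C1)}--{\bf (C5)}, recalled below, Guillin, Nectoux and Wu \cite[Theorem 2]{GNW} proved that the laws $\PP_\nu[L_T\in\cdot\,|\,T<\sD]$ satisfy a large deviation principle (L.D.P.) for the $\tau$-topology on the space $\cP(\D)$ of probability measures on $\D$. Their rate function $I_\D$ is the Legendre transform of a log spectral radius, and its only zero is the quasi-ergodic distribution $\pi_\D$. They conjectured \cite[Section 2.2.4]{GNW} that
\begin{equation}\label{conj}
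I_\D(\beta)=J(\beta)-\inf_{\cP(\D)}J\qquad\text{for all }\beta\in\cP(\D),
\end{equation}
where $J$ is the Donsker--Varadhan entropy of the non-killed process. They obtained the inequality $I_\D\ge J-\lambda_\D$, where $\lambda_\D$ is the exponential decay rate of $\PP_\nu[T<\sD]$.

Our first purpose is to settle this conjecture. The constraint $\beta(\D)=1$ only forbids the process to spend time outside $\D$, so it corresponds to the \emph{penetration time}
$$
\tD=\inf\Big\{t\ge0,\ \int_0^t\one_{\D^c}(X_s)\,ds>0\Big\}\ \ge\ \sD .
$$
As in the Brownian case \cite{St,HZ}, we call $\D$ \emph{Kac regular} if $\PP_x[\sD=\tD]=1$ for all $x\in\D$. We prove that \eqref{conj} holds if and only if $\D$ is Kac regular. We also prove that, whether $\D$ is Kac regular or not,
$$
I_\D(\beta)=J(\beta)-\lambda_\D\qquad\text{as soon as }I_\D(\beta)<+\infty,
$$
and we describe the set where $I_\D$ is finite. The killing thus acts on $J$ only through a boundary condition, even when the process is degenerate, non-reversible, or jumps out of $\D$.

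Our second purpose is to strengthen the L.D.P. itself. We prove it for the empirical process, we make assumptions on the killed semigroup only, and we replace {\bf (C3)} by a weaker condition which is also necessary.

\subsection{Organization}
Section \ref{sec.main} contains the assumptions, the three theorems and a discussion of earlier work. The L.D.P. (Theorem \ref{th1}) is proved in Section \ref{sec.p1}, the formula for the rate function (Theorem \ref{th2}) in Section \ref{sec.p2}, and the criterion for \eqref{conj} (Theorem \ref{th3}) in Section \ref{sec.p3}. Examples are collected in Section \ref{sec.ex}.

\section{Main results}\label{sec.main}

\subsection{Framework: notation and assumptions}
We work on the Skorokhod space $\Omega=\mathbb D(\mathbb R_+,\Sp)$, with coordinates $X_t$, shifts $\theta_t$ and natural filtration $(\cF_t)$, and we set $\Omega_t=\mathbb D([0,t],\Sp)$. The process is a Borel family $(\PP_x)_{x\in\Sp}$ of laws on $\Omega$, with $\PP_x[X_0=x]=1$, which has the Markov property. We write $\PP_\nu=\int\PP_x\,\nu(dx)$. All $\sigma$-fields on $\Sp$ and on path spaces are replaced by their universal completions, so that $\{t<\sD\}\in\cF_t$. This affects neither the measures, nor the entropies, nor the strong Feller property. For a law $\QQ$ on paths, $\QQ_s$ is the law of $X_s$.

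The killed semigroup is $P^\D_tf(x)=\EE_x[f(X_t);\,t<\sD]$. Our standing assumptions are the following.
\begin{enumerate}
\item[{\bf (H1)}] For $t>0$ and $f$ bounded and measurable, $P_t^\D f$ is continuous on $\D$.
\item[{\bf (H2)}] For every $x\in\D$ and every nonempty open $O\subset\D$, there is $t>0$ with $P^\D_t(x,O)>0$.
\end{enumerate}
Call a measurable set $K\subset\D$ \emph{uniform} if $\sup_{x\in K}P_1^\D(x,A_n)\to0$ whenever $A_n\downarrow\emptyset$; in the notation of \cite{Wu04}, $\beta_\tau(\one_KP_1^\D)=0$. By {\bf (H1)} and Dini's theorem, compact subsets of $\D$ are uniform. The third condition involves the initial law $\nu\in\cP(\D)$.
\begin{enumerate}
\item[{\bf (H3)}] There is $b<+\infty$ with the following property. For every $r>0$ there are a uniform set $K$ and a measurable $W:\D\to[1,+\infty]$ such that $\nu(W)<+\infty$ and
$$
\EE_x\Big[e^{r\int_0^t\one_{K^c}(X_s)ds}\,W(X_t);\ t<\sD\Big]\le e^{bt}\,W(x),\qquad x\in\D,\ t\ge0 .
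$$
\end{enumerate}

\noindent\textbf{Comparison with \cite{GNW}.} There the process is strong Markov, and the assumptions are: {\bf (C1)} the non-killed semigroup $P_t$ is strong Feller; {\bf (C2)} the law of the path depends continuously on the starting point; {\bf (C3)} a Lyapunov condition on $\Sp$; {\bf (C4)} a weak Feller property of $P^\D_t$; {\bf (C5)} the positivity in {\bf (H2)} for all $t\ge t_0$, and the possibility of exit. These imply {\bf (H1)}, by \cite[Lemma 5.2]{GNWq}, and {\bf (H2)}.

As shown in \cite[Section 2.2.1]{GNW}, {\bf (C3)} gives a function $\mathbf W\ge1$, compact sets $K_n\subset\Sp$ and positive constants $r_n\to+\infty$ and $b_n$ such that $\mathfrak L\mathbf W\le-r_n\mathbf W+b_n\one_{K_n}$, where $\mathfrak L$ is the extended generator. Hence $\mathfrak L\mathbf W\le(b_1-r_n\one_{K_n^c})\mathbf W$, and $\mathbf W(X_t)\exp\int_0^t(r_n\one_{K_n^c}(X_s)-b_1)ds$ is a supermartingale. The set $K_n\cap\D$ is uniform, by {\bf (C1)} and Dini's theorem. So {\bf (H3)} holds whenever $\nu(\mathbf W)<+\infty$, and our setting contains that of \cite[Theorem 2]{GNW}.

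\medskip
\noindent\textbf{Entropies.} The relative entropy is
\begin{equation}\label{var}
\Ent(\QQ|\MM)=\sup_{f\text{ bounded}}\big\{\QQ(f)-\log\MM(e^f)\big\}.
\end{equation}
Let $h_t(\QQ)$ be the relative entropy of $\QQ$ with respect to $\PP_{\QQ_0}$ on $\cF_t$. For $\QQ\in\cP(\Omega)$, the process-level entropy is $H(\QQ)=\sup_{t>0}h_t(\QQ)/t$ if $\QQ$ is stationary, and $H(\QQ)=+\infty$ otherwise. As in \cite{GNW},
$$
J(\beta)=\inf\{h_1(\QQ);\ \QQ\text{ stationary},\ \QQ_0=\beta\}.
$$
By Lemma \ref{lem.opt} below, $J(\beta)$ is also the infimum of $H(\QQ)$ under the constraint $\QQ_0=\beta$. When it is finite, this last infimum is attained at a unique law $\QQ^\beta$, which is Markov. Finally, set
$$
H_\D(\QQ)=\begin{cases}H(\QQ)&\text{if }\QQ[\sD=+\infty]=1,\\+\infty&\text{otherwise,}\end{cases}
\qquad J_\D(\beta)=\inf_{\QQ_0=\beta}H_\D(\QQ),\qquad \lambda_\D=\inf H_\D .
$$

\subsection{Statements}

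\subsubsection{Large deviations}
The empirical process is $R_T=\frac1T\int_0^T\delta_{\theta_s\omega}\,ds\in\cP(\Omega)$. Let $\mathcal A$ be the space of bounded functions on $\Omega$ which are $\cF_t$-measurable for some $t$. The topology $\tau_p$ on $\cP(\Omega)$ is generated by the maps $\QQ\mapsto\QQ(f)$, $f\in\mathcal A$. The topology $\tau$ on $\cP(\D)$ is generated by the maps $\beta\mapsto\beta(V)$, with $V$ bounded and measurable. The large deviation bounds have speed $T$, and concern the sets in the $\sigma$-field generated by these maps. A rate function is \emph{good} if its level sets are compact.

\begin{thm}\label{th1}
Assume {\rm\bf (H1)} and {\rm\bf (H2)}, and let $\nu\in\cP(\D)$. Then $\PP_\nu[T<\sD]>0$ for all $T$, and:
\begin{enumerate}
\item[{\rm\bf A.}] The following assertions are equivalent.
\begin{enumerate}
\item[{\rm\bf a.}] $\PP_\nu[L_T\in\cdot\,|\,T<\sD]$ satisfies an L.D.P. on $\cP(\D)$ for the weak topology, with some good rate function.
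\item[{\rm\bf b.}] {\rm\bf (H3)} holds.
\item[{\rm\bf c.}] $\lambda_\D<+\infty$, and $\PP_\nu[R_T\in\cdot\,|\,T<\sD]$ satisfies the L.D.P. on $(\cP(\Omega),\tau_p)$ with the good rate function $H_\D-\lambda_\D$.
\item[{\rm\bf d.}] $\lambda_\D<+\infty$, and $\PP_\nu[L_T\in\cdot\,|\,T<\sD]$ satisfies the L.D.P. on $(\cP(\D),\tau)$ with the good rate function $I_\D:=J_\D-\lambda_\D$.
\end{enumerate}
\item[{\rm\bf B.}] If they hold, then $\frac1T\log\PP_\nu[T<\sD]\to-\lambda_\D$. Moreover, there are $\mu_\D\in\cP(\D)$ and a function $\varphi_\D>0$ with $\mu_\D(\varphi_\D)=1$ and
$$
\mu_\D P^\D_t=e^{-\lambda_\D t}\mu_\D,\qquad P_t^\D\varphi_\D=e^{-\lambda_\D t}\varphi_\D\quad\mu_\D\text{-a.e.},
$$
such that $\pi_\D=\varphi_\D\mu_\D$ is the only zero of $I_\D$. The only minimizer of $H_\D$ is the stationary law $\QQ^*$ given on $\cF_t$ by
\begin{equation}\label{Qproc}
d\QQ^*=e^{\lambda_\D t}\,\frac{\varphi_\D(X_t)}{\varphi_\D(X_0)}\,\one_{t<\sD}\,d\PP_{\pi_\D}.
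\end{equation}
\end{enumerate}
\end{thm}

Rate functions are unique. Hence, under {\bf (C1)}--{\bf (C5)}, our $I_\D$ and $\pi_\D$ are those of \cite{GNW}.

\subsubsection{Identification of the rate function}
Define
$$
\cP_0(\D)=\big\{\beta\in\cP(\D);\ J(\beta)<+\infty\text{ and }\QQ^\beta[\sD=+\infty]=1\big\}.
$$

\begin{thm}\label{th2}
Assume {\rm\bf (H1)}, {\rm\bf (H2)}, and {\rm\bf (H3)} for some $\nu$. Let $\beta\in\cP(\D)$.
\begin{enumerate}
\item[{\rm\bf A.}] One has
$$
I_\D(\beta)=\begin{cases}J(\beta)-\lambda_\D&\text{if }\beta\in\cP_0(\D),\\+\infty&\text{otherwise.}\end{cases}
$$
\item[{\rm\bf B.}] Suppose that the process is quasi-left-continuous, as is every strong Markov process satisfying {\rm\bf (C1)}. Then $\beta\in\cP_0(\D)$ if and only if $\beta$ is the weak limit of probability measures $\beta_n$ whose supports (in $\Sp$) are contained in $\D$ and which satisfy $\sup_nJ(\beta_n)<+\infty$.
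\item[{\rm\bf C.}] Suppose that the paths are continuous. Then $\beta\in\cP_0(\D)$ if and only if $J(\beta)<+\infty$ and
\begin{equation}\label{flux}
\lim_{t\to0^+}\ \frac1t\,\PP_\beta[\sD\le t]=0 .
\end{equation}
\end{enumerate}
\end{thm}

One could expect that, when $\QQ^\beta$ touches $\D^c$, some more expensive stationary law with marginal $\beta$ avoids it. Item {\bf A} says that this never happens. Item {\bf B} shows that $\cP_0(\D)$ is a non-reversible counterpart of the Sobolev space $H^1_0(\D)$, and \eqref{flux} is the corresponding boundary condition.

\subsubsection{The conjecture}

\begin{thm}\label{th3}
Assume {\rm\bf (H1)}, {\rm\bf (H2)}, and {\rm\bf (H3)} for some $\nu$. The following assertions are equivalent.
\begin{enumerate}
\item[{\rm\bf 1.}] The conjectured identity \eqref{conj} holds.
\item[{\rm\bf 2.}] $\lambda_\D=\inf_{\cP(\D)}J$.
\item[{\rm\bf 3.}] $\D$ is Kac regular.
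\item[{\rm\bf 4.}] $I_\D=J-\lambda_\D$ on $\cP(\D)$.
\end{enumerate}
\end{thm}

\noindent\textbf{A counterexample.} Let $X$ be the Brownian motion on the circle $\Sp=\mathbb R/\mathbb Z$, and let $\D=\Sp\setminus\{0\}$. The killed process is the Brownian motion on $(0,1)$, and {\bf (C1)}--{\bf (C5)} hold, with $\mathbf W=1$ and $K_n=\Sp$. Here $\lambda_\D=\pi^2/2$ and $\pi_\D=2\sin^2(\pi x)\,dx$. The uniform law belongs to $\cP(\D)$ and $J$ vanishes at it, whereas $I_\D$ vanishes only at $\pi_\D$. So \eqref{conj} is false.

This example is reversible and irreducible. It shows that \cite[Corollary 2]{GNW}, which states assertion {\bf 4} for such processes, needs the additional hypothesis that $\D$ is Kac regular. In its proof, the domain of the killed Dirichlet form is described by vanishing almost everywhere on $\D^c$, where vanishing quasi-everywhere is required \cite[Section 4.4]{FOT}. The main theorem of \cite{GNW} is not affected.

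\subsubsection{Related literature}
Without killing, the process-level L.D.P. is due to Donsker and Varadhan \cite{DV}, see also \cite{DS}. Wu \cite{Wu00,Wu01} gave criteria for $\tau$-type topologies, including a necessary and sufficient recurrence condition for strong Feller processes. Theorem \ref{th1} is a counterpart of these results with killing, and its proof adapts classical tools: the exponential estimates of \cite{DV}, the gluing of blocks by a minorization, and the subinvariant functions of \cite{Nu}. For bounds in the $\tau$-topology under weak assumptions, see also \cite{dA,JK}.

For symmetric processes with finite lifetime, the L.D.P. with the Dirichlet form as rate function is due to Takeda, see \cite[Theorem 6.4.6]{FOT}. In that setting, items {\bf A} and {\bf B} of Theorem \ref{th2} correspond to the classical description of the part of a Dirichlet form on an open set. Additive functionals of surviving trajectories are studied in \cite{BR,Ve,KTV}. For diffusions in bounded domains, a variational formula for the exit rate in terms of the process \eqref{Qproc} is given in \cite{AB}.

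Kac regularity goes back to Stroock \cite{St}. For Brownian motion, Herbst and Zhao \cite{HZ} proved that it holds if and only if every $H^1$ function vanishing a.e. outside $\D$ belongs to $H_0^1(\D)$. Bei and G\"uneysu \cite{BG} extended this to manifolds. Theorem \ref{th3} is an analogue which requires no Dirichlet form.

Our construction of $\QQ^\beta$ uses Csisz\'ar's projection \cite{Cs} onto the laws with a prescribed flow of marginals, following Cattiaux and L\'eonard \cite{CL}; the Markov property of such minimizers is known, see \cite{CL,BL}. The main new ingredient is Proposition \ref{prop.polar}. It is reminiscent of the fact that Nelson processes do not reach the nodes of their density \cite{MZ}. We prove it by time reversal, with the discrete compensators familiar from Rao's proof of the Doob--Meyer decomposition \cite{Rao}.

\section{Proof of Theorem \ref{th1}}\label{sec.p1}

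Throughout this section {\bf (H1)} and {\bf (H2)} hold, and $\nu\in\cP(\D)$ is fixed.

\subsection{A minorization}
An \emph{exhaustion} is a nondecreasing sequence of open sets $\D_n\subset\D$ such that $\sigma_{\D_n}\uparrow\sD$ $\PP_x$-a.s. for all $x\in\D$. The choice $\D_n=\D$ is enough for Theorem \ref{th1}. The general case will serve for Theorem \ref{th2}{\bf B}. Let $U=\int_0^\infty e^{-t}P_t^\D\,dt$.

\begin{lem}\label{lem.min}
There is $m\in\cP(\D)$, charging all nonempty open sets, such that $U(x,\cdot)\sim m$ and $P_t^\D(x,\cdot)\ll m$ for all $x\in\D$ and $t>0$. Given an exhaustion, there are measurable sets $A_n\uparrow\D$ and nondecreasing measurable sets $B_n$ with $m(B_n)\to1$ such that, for $n$ large,
\begin{equation}\label{minor}
\int_0^{3n}P_s^{\D_n}(x,\cdot)\,ds\ \ge\ \frac1{4n^5}\,\one_{A_n}(x)\,m(\cdot\cap B_n).
\end{equation}
\end{lem}

\begin{proof}
If $U(y,A)>0$ for some $y$, the continuous function $U\one_A$ is positive on a nonempty open set. Since $U\one_A\ge e^{-t}P_t^\D U\one_A$, it is positive everywhere by {\bf (H2)}. So the measures $U(x,\cdot)$ are equivalent, and we take for $m$ one of them, normalized. By right-continuity of the paths, $U(y,O)>0$ if $O$ is open and $y\in O$; hence $m(O)>0$. If $m(A)=0$, then $m(P_s^\D\one_A)=0$ for a.e. $s$. For these $s$ the continuous function $P^\D_s\one_A$ vanishes identically, and the semigroup property extends this to all $s>0$.

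Let $u_n(x,y)$ be a jointly measurable density of $U_n=\int_0^nP_t^{\D_n}dt$ with respect to $m$, chosen nondecreasing in $n$. For every $x$, $\lim_nu_n(x,\cdot)>0$ $m$-a.e. The sets
$$
A_n=\{x;\ m(u_n(x,\cdot)\ge1/n)\ge3/4\},\qquad B_n=\{y;\ m(u_n(\cdot,y)\ge1/n)\ge3/4\}
$$
therefore increase as announced, and $m^{\otimes2}(u_n\ge1/n)\ge3/4$ for $n$ large. For such $n$, let $x\in A_n$ and $y\in B_n$. The numbers $u_n(x,z)$, $u_n(z,z')$ and $u_n(z',y)$ are all at least $1/n$ on a set of pairs $(z,z')$ of $m^{\otimes2}$-measure at least $1/4$. So the density of $U_n^3$ at $(x,y)$ is at least $1/(4n^3)$. Finally, $U_n^3\le n^2\int_0^{3n}P_s^{\D_n}ds$.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{prop.low}
One has $\liminf_T\frac1T\log\PP_\nu[T<\sD]>-\infty$. Moreover, let $(\D_n)$ be an exhaustion, let $H_\D(\QQ)<L<+\infty$, and let $\mathcal N$ be a measurable $\tau_p$-neighborhood of $\QQ$. Then, for some $n$,
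$$
\liminf_{T\to\infty}\frac1T\log\PP_\nu[R_T\in\mathcal N,\ T<\sigma_{\D_n}]\ge-L .
$$
\end{prop}

\begin{proof}
{\bf Step 1 (gluing).} Suppose that for an open set $O\subset\D$, a law $\gamma\in\cP(\D)$, sets $A,B\subset\D$ and constants $c,\ell>0$,
\begin{equation}\label{minor2}
\int_0^\ell P^O_s(x,\cdot)\,ds\ge c\,\one_A(x)\,\gamma(\cdot\cap B).
\end{equation}
Let $t>0$, let $E=\{X_0\in B,\ X_t\in A,\ t<\sigma_O\}\subset\Omega_t$, and let $\Gamma\subset E^k$ be measurable. For $\mathbf s\in[0,\ell]^k$ and $1\le i\le k$, let $\omega_i\in\Omega_t$ be the piece of the path of length $t$ which starts at time $s_1+\dots+s_i+(i-1)t$. Let $G_{\mathbf s}$ be the event that $(\omega_1,\dots,\omega_k)\in\Gamma$ and that the path stays in $O$ until the end of the last piece. Using the Markov property and \eqref{minor2} $k$ times, we get
\begin{equation}\label{glue}
\sup_{\mathbf s}\PP_\nu[G_{\mathbf s}]\ \ge\ \ell^{-k}\int_{[0,\ell]^k}\PP_\nu[G_{\mathbf s}]\,d\mathbf s\ \ge\ \nu(A)\,(c/\ell)^k\,\PP_\gamma^{\otimes k}(\Gamma).
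\end{equation}
Note that $G_{\mathbf s}\subset\{kt<\sigma_O\}$.

To get the first assertion, choose $t$ with $\PP_m[t<\sD]>0$, and take \eqref{minor} as \eqref{minor2}. For $n$ large, $\nu(A)>0$ and $\PP_m[E]>0$. It then suffices to take $\Gamma=E^k$.

\medskip\noindent
{\bf Step 2 (choice of the blocks).} We may assume that $\mathcal N=\{\QQ';\ |\QQ'(f)-\QQ(f)|<\delta\}$, where $f$ is $\cF_a$-measurable for some $a$, takes its values in a Euclidean space, and satisfies $|f|\le1$. Fix $\vep\in(0,1/3)$ with $7\vep<\delta$ and $H(\QQ)<(1-3\vep)L$.

Let $\beta=\QQ_0$. Since $\QQ\ll\PP_\beta$ on each $\cF_t$, we have $\beta=\QQ[X_1\in\cdot\,,1<\sD]\ll\beta P_1^\D\ll m$. Fix $n$ so large that \eqref{minor} holds and that the sets $A=A_n$ and $B=B_n\cap\{d\beta/dm\le n\}$ satisfy $\nu(A)>0$ and $\beta(A),\beta(B)\ge1-\vep$. Then \eqref{minor2} holds with $\gamma=\beta$, $\ell=3n$, $c=1/(4n^6)$ and $O=\D_{n'}$, for any $n'\ge n$.

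Let $t>a$, and choose $n'\ge n$ such that $\QQ[t<\sigma_O]\ge1-\vep$. Then $\QQ[E]\ge1-3\vep$. On $\Omega_t$, let $\QQ^E=\QQ[\,\cdot\,|E]$ and $F=\frac1t\int_0^{t-a}f\circ\theta_s\,ds$. By stationarity, $|\QQ^E(F)-\QQ(f)|\le6\vep+a/t$. Since $z\log z\ge-1$,
\begin{equation}\label{entE}
\Ent(\QQ^E|\PP_\beta)\le\frac{tH(\QQ)+1}{1-3\vep}-\log(1-3\vep).
\end{equation}
Let $\Gamma_k$ be the subset of $E^k$ where $|\frac1k\sum_iF(\omega_i)-\QQ^E(F)|\le\vep$. By the law of large numbers, $q_k:=(\QQ^E)^{\otimes k}(\Gamma_k)\to1$. By \eqref{var},
\begin{equation}\label{cramer}
q_k\log\PP_\beta^{\otimes k}(\Gamma_k)\ge-k\Ent(\QQ^E|\PP_\beta)-\log2 .
\end{equation}

\medskip\noindent
{\bf Step 3 (conclusion).} Take $k=\lceil T/t\rceil$ and $\Gamma=\Gamma_k$. The quantities $TR_T(f)$ and $t\sum_iF(\omega_i)$ are the integrals of $f\circ\theta_s$ over two subsets of $[0,k(t+\ell)]$, whose complements have measures at most $k\ell+t$ and $k(\ell+a)$. Hence, on $G_{\mathbf s}$ and uniformly in $\mathbf s$,
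$$
|R_T(f)-\QQ(f)|\le7\vep+2(\ell+a)/t+o(1)\qquad\text{as }T\to\infty .
$$
So, if $t$ is large enough, $G_{\mathbf s}\subset\{R_T\in\mathcal N,\ T<\sigma_O\}$ for all large $T$. By \eqref{glue} and \eqref{cramer},
$$
\liminf_{T\to\infty}\frac1T\log\PP_\nu[R_T\in\mathcal N,\ T<\sigma_O]\ge-\frac{\Ent(\QQ^E|\PP_\beta)+\log(\ell/c)}t .
$$
The constants $\ell$ and $c$ do not depend on $t$. By \eqref{entE}, the right-hand side exceeds $-L$ for $t$ large.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop.up}
Assume {\rm\bf (H3)}. Then $H_\D$ has $\tau_p$-compact level sets, and for every measurable $\mathbf F\subset\cP(\Omega)$,
$$
\limsup_{T\to\infty}\frac1T\log\PP_\nu[R_T\in\mathbf F,\ T<\sD]\le-\inf_{\overline{\mathbf F}}H_\D .
$$
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of positive linear forms $\xi$ on $\mathcal A$ with $\xi(1)=1$. It is compact for pointwise convergence, and it contains $(\cP(\Omega),\tau_p)$ as a subspace. Set
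$$
\Lambda(f)=\limsup_{T\to\infty}\frac1T\log\EE_\nu\big[e^{TR_T(f)};\,T<\sD\big],\qquad\Lambda^*(\xi)=\sup_{f\in\mathcal A}\{\xi(f)-\Lambda(f)\}.
$$
By Proposition \ref{prop.low}, $\Lambda$ is finite and $\Lambda(f)\ge\QQ(f)-H_\D(\QQ)$. So $\Lambda^*\le H_\D$ on $\cP(\Omega)$. Conversely, let $\xi\in\mathcal M$ with $L:=\Lambda^*(\xi)<+\infty$, so that $\xi(f)\le L+\Lambda(f)$ for all $f$. We shall show that $\xi\in\cP(\Omega)$ and $H_\D(\xi)\le L$.

\medskip\noindent
{\bf Step 1 (three properties of $\xi$).} Let $g=f-f\circ\theta_s$ with $f\in\mathcal A$, or $g=\one_{\sD\le s}$. Then $TR_T(g)$ is bounded on $\{T<\sD\}$, uniformly in $T$. So $\Lambda(ag)\le0$ for every real $a$, and $\xi(g)=0$. Thus $\xi$ is shift invariant, and $\xi(\sD\le s)=0$ for all $s$.

Next, let $f$ be bounded and $\cF_t$-measurable, and let $g=f-\log\EE_{X_0}[e^f]$. By the Markov property, $\EE_\nu[\exp\sum_{i=0}^{k-1}g\circ\theta_{s+it}]=1$ for every $s$. Averaging over $s\in[0,t]$ with Jensen's inequality gives $\EE_\nu[\exp\frac1t\int_0^{kt}g\circ\theta_s\,ds]\le1$. So $\Lambda(g/t)\le0$, and
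\begin{equation}\label{xi}
\xi(f)\le tL+\xi\big(\log\EE_{X_0}[e^f]\big).
\end{equation}

\medskip\noindent
{\bf Step 2 (countable additivity).} Let $\beta(C)=\xi(X_0\in C)$. Let $r>0$, and take $K$ from {\bf (H3)}. Since $W\ge1$ and $\nu(W)<+\infty$, we have $\Lambda(r\one_{X_0\notin K})\le b$. So $\beta(K^c)\le(L+b)/r$.

Let $C_n\downarrow\emptyset$ in $\Sp$, and $E_n=\{X_0\in K,\ 1<\sD,\ X_1\in C_n\}$. As $K$ is uniform, $\sup_x\PP_x[E_n]\to0$. By \eqref{xi} with $f=a\one_{E_n}$, we get $\lim_n\xi(E_n)\le L/a$ for every $a>0$. By Step 1,
$$
\lim_n\beta(C_n)=\lim_n\xi(X_1\in C_n)\le\lim_n\xi(E_n)+\beta(K^c)\le(L+b)/r .
$$
Since $r$ is arbitrary, $\beta$ is a probability measure.

Now let $E_n\downarrow\emptyset$ be any sequence in $\cF_t$. By \eqref{xi} and dominated convergence,
$$
a\,\xi(E_n)\le tL+\int\log\big(1+e^a\PP_x[E_n]\big)\,\beta(dx)\longrightarrow tL
$$
for every $a>0$. So $\xi$ is countably additive on each $\cF_t$. These consistent laws on the spaces $\Omega_t$ define a law on $\Omega$, that is, $\xi\in\cP(\Omega)$.

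\medskip\noindent
{\bf Step 3 (conclusion).} By Step 1, the law $\xi$ is stationary and stays in $\D$. By \eqref{xi}, Jensen's inequality and \eqref{var}, $h_t(\xi)\le tL$. So $H_\D(\xi)\le L$.

We have proved that $\Lambda^*=H_\D$ on $\cP(\Omega)$ and that $\Lambda^*=+\infty$ on $\mathcal M\setminus\cP(\Omega)$. The level sets of $H_\D$ are thus closed in $\mathcal M$, hence compact. Let $c<\inf_{\overline{\mathbf F}}H_\D$. Then $\Lambda^*>c$ on the closure of $\mathbf F$ in $\mathcal M$. This compact set is therefore covered by finitely many open sets $\{\xi;\ \xi(f)-\Lambda(f)>c\}$. Chebyshev's inequality gives the exponential bound $-c$ for each of them.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The positivity of $\PP_\nu[T<\sD]$ follows from Proposition \ref{prop.low}.

\medskip\noindent
{\bf Step 1 (sufficiency of (H3)).} Assume {\bf b}. Propositions \ref{prop.low} and \ref{prop.up}, applied to the whole space, show that $\lambda_\D<+\infty$ and $\frac1T\log\PP_\nu[T<\sD]\to-\lambda_\D$. Dividing both bounds by $\PP_\nu[T<\sD]$ gives {\bf c}. The contraction principle for the continuous map $\QQ\mapsto\QQ_0$ gives {\bf c} $\Rightarrow$ {\bf d}, and {\bf d} $\Rightarrow$ {\bf a} is clear.

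\medskip\noindent
{\bf Step 2 (necessity of (H3)).} Assume {\bf a}, and let $r>0$. On a Polish space, a sequence of laws which satisfies an L.D.P. with a good rate function is exponentially tight \cite[Exercise 4.1.10]{DZ}. Together with Prokhorov's theorem, this gives a compact set $K\subset\D$ such that $\PP_\nu[L_n(K^c)>1/r,\ n<\sD]\le e^{-rn}$ for all large integers $n$. For these $n$, $a_n:=\EE_\nu[e^{r\int_0^n\one_{K^c}(X_s)ds};\,n<\sD]\le e^n+1$. Set
$$
W(x)=\EE_x\Big[\sup_{0\le t<\sD}\exp\int_0^t\big(r\one_{K^c}(X_s)-2\big)ds\Big]\ \ge1 .
$$
Then $\nu(W)\le e^r\sum_ne^{-2n}a_n<+\infty$. The Markov property gives the inequality in {\bf (H3)} with $b=2$.

\medskip
It remains to prove the rest of {\bf B}. We write $\lambda=\lambda_\D\ge0$. We fix an inequality \eqref{minor2} with $O=\D$, $\gamma=m$, and with $\nu(A)$, $m(A)$ and $m(B)$ positive.

\medskip\noindent
{\bf Step 3 (a subinvariant function).} For $j\ge1$, let $\psi_j=\int_0^\infty e^{(\lambda-1/j)t}P_t^\D\one\,dt$. Then $\psi_j>0$, $\nu(\psi_j)<+\infty$, and $P_t^\D\psi_j\le e^{-(\lambda-1/j)t}\psi_j\le e^t\psi_j$. By \eqref{minor2}, $\ell e^\ell\psi_j\ge c\,m(\one_B\psi_j)\one_A$. In particular $0<m(\one_B\psi_j)<+\infty$. Let $\varphi=\liminf_j\psi_j/m(\one_B\psi_j)$. This function is positive on $A$, and Fatou's lemma gives
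$$
m(\one_B\varphi)\le1,\qquad P_t^\D\varphi\le e^{-\lambda t}\varphi .
$$
So $U\varphi\le\varphi$. Since $U(x,\cdot)\sim m$ for all $x$, $\varphi$ is positive everywhere and finite $m$-a.e.

\medskip\noindent
{\bf Step 4 (uniqueness of the minimizer).} Since $H_\D$ is good, it has a minimizer $\QQ$. As seen in the proof of Proposition \ref{prop.low}, $\beta:=\QQ_0\ll m$. Fix $t>0$, let $Z$ be the density of $\QQ$ with respect to $\PP_\beta$ on $\cF_t$, and let $G=e^{\lambda t}\one_{t<\sD}\varphi(X_t)/\varphi(X_0)$. Then $\QQ(G/Z)\le\EE_\beta[G]\le1$.

As $\log Z\in L^1(\QQ)$, it follows that $Y=\log\varphi(X_t)-\log\varphi(X_0)$ has a $\QQ$-integrable positive part. Truncating $\log\varphi$ at $\pm n$ turns $Y$ into variables $Y_n$ which are centered, by stationarity, and satisfy $Y_n^\pm\uparrow Y^\pm$. So $Y$ is integrable and centered, and
$$
\QQ\big(\log(G/Z)\big)=\lambda t-h_t(\QQ)\ge0 .
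$$
By the equality case of Jensen's inequality, $G=Z$ $\QQ$-a.s. Since $\EE_\beta[G]\le1=\EE_\beta[Z]$, we get $G=Z$ $\PP_\beta$-a.s.

Hence $\beta$ is invariant for the sub-Markov kernels $\hat P_t(x,dy)=e^{\lambda t}P_t^\D(x,dy)\varphi(y)/\varphi(x)$ on $\{\varphi<+\infty\}$, and so for $\hat U=\int_0^\infty e^{-t}\hat P_t\,dt$. All the measures $\hat U(x,\cdot)$ are equivalent to $m$, so $\beta\sim m$. The kernel $\hat U$ has no other invariant law. Indeed, if $\eta\ne0$ were the difference of two invariant laws, then $\eta^+\hat U$ and $\eta^-\hat U$ would be equivalent and nonzero, and $\|\eta\|=\|\eta^+\hat U-\eta^-\hat U\|<\|\eta\|$ in total variation.

So $\beta=:\pi_\D$ and $\QQ=:\QQ^*$ are unique, and $\pi_\D$ is the only zero of $I_\D$. The law $\QQ^*$ is given by \eqref{Qproc} with $\varphi$ in place of $\varphi_\D$. It is Markov with a unique invariant law, hence ergodic. The identity $\EE_\beta[G]=1$ gives $P_t^\D\varphi=e^{-\lambda t}\varphi$ $m$-a.e. The invariance of $\pi_\D$ means that $\mu=\pi_\D/\varphi$ satisfies $\mu P_t^\D=e^{-\lambda t}\mu$.

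\medskip\noindent
{\bf Step 5 ($\mu$ is finite).} Choose $C\subset B$ with $m(C)>0$, on which $d\mu/dm$ is bounded. Let $\kappa_t=\int_0^t\one_C(X_s)ds$ and $v_t(x)=\EE_x[e^{-\kappa_t};\,t<\sD]$. By Varadhan's lemma, Step 4, and $\pi_\D(C)>0$,
$$
\lim_{t\to\infty}\frac1t\log\nu(v_t)=-\min_\QQ\{\QQ_0(C)+H_\D(\QQ)\}<-\lambda .
$$
By \eqref{minor2}, $\one_C\mu$ is at most a multiple of $\int_0^\ell\nu P_s^\D ds$. Also $P_s^\D v_t\le e^sv_{t+s}$. Hence $\Theta:=\int_0^\infty e^{\lambda t}\mu(\one_Cv_t)\,dt$ is finite. Let $f_n=1\wedge n\varphi$. Multiply the identity
$$
1=e^{-\kappa_t}+\int_0^t\one_C(X_s)\,e^{-(\kappa_t-\kappa_s)}ds
$$
by $(f_n/\varphi)(X_t)$ and integrate with respect to $\QQ^*$. Stationarity and \eqref{Qproc} give $\mu(f_n)\le n\,\QQ^*(e^{-\kappa_t})+\Theta$. By ergodicity, $\kappa_t\to+\infty$ $\QQ^*$-a.s. Letting $t\to\infty$ and then $n\to\infty$, we get $\mu(\D)\le\Theta$. We finally set $\mu_\D=\mu/\mu(\D)$ and $\varphi_\D=\mu(\D)\varphi$.
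\end{proof}

\section{Proof of Theorem \ref{th2}}\label{sec.p2}

The first two subsections use none of {\bf (H1)}--{\bf (H3)}.

\subsection{The optimal stationary law}
Let $\KK'$ and $\KK''$ be laws on $\Omega_s$ and $\Omega_t$ with $\KK'_s=\KK''_0$. Their concatenation $\KK'\star\KK''$ is the law on $\Omega_{s+t}$ under which the two pieces of the path have laws $\KK'$ and $\KK''$ and are independent given $X_s$. Let $\KK$ be any law on $\Omega_{s+t}$ whose pieces have laws $\KK'$ and $\KK''$. By the chain rule for entropy and the Markov property, $h_{s+t}(\KK)$ is the sum of $h_s(\KK')$ and of the mean entropy, relative to $\PP_{X_s}$, of the law of the second piece given $\cF_s$. By convexity,
\begin{equation}\label{super}
h_{s+t}(\KK)\ \ge\ h_s(\KK')+h_t(\KK'')\ =\ h_{s+t}(\KK'\star\KK'').
\end{equation}
A law on paths is called Markov if, at each fixed time, past and future are independent given the present.

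\begin{lem}\label{lem.opt}
\begin{enumerate}
\item[{\rm\bf 1.}] If $J(\beta)<+\infty$, there is a stationary Markov law $\QQ^\beta$ with marginal $\beta$ such that $H(\QQ^\beta)=J(\beta)$. Every stationary $\QQ$ with marginal $\beta$ satisfies
\begin{equation}\label{pyth}
h_t(\QQ)\ \ge\ tJ(\beta)+\Ent\big(\QQ|_{\cF_t}\,\big|\,\QQ^\beta|_{\cF_t}\big),\qquad t>0 .
\end{equation}
\item[{\rm\bf 2.}] If $\KK$ is a law on $\Omega_t$ with $\KK_0=\KK_t$, then $J\big(\frac1t\int_0^t\KK_s\,ds\big)\le h_t(\KK)/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal C_t$ be the set of laws on $\Omega_t$ whose one-time marginals all equal $\beta$, and let $j_t=\inf_{\mathcal C_t}h_t$. By \eqref{super}, $j_{s+t}=j_s+j_t$. As $j_t\ge0$ and $j_1\le J(\beta)<+\infty$, we get $j_t=tj_1$.

The set $\mathcal C_t$ is convex and closed in total variation, and $h_t=\Ent(\cdot|\PP_\beta)$ on it. Csisz\'ar's theorem \cite[Theorems 2.1 and 2.2]{Cs} states that on such a set a finite infimum of the entropy is attained at a unique law $\MM^t$, and that
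$$
h_t(\KK)\ge j_t+\Ent(\KK|\MM^t)\qquad\text{for all }\KK\in\mathcal C_t .
$$
By \eqref{super} and uniqueness, $\MM^{s+t}=\MM^s\star\MM^t$. So the $\MM^t$ are the restrictions of a stationary Markov law $\QQ^\beta$, with $h_t(\QQ^\beta)=tj_1$. This gives $j_1=J(\beta)$, and item {\bf 1}.

For item {\bf 2}, let $\KK^\infty=\KK\star\KK\star\cdots$ and $\QQ=\frac1t\int_0^t\KK^\infty\circ\theta_s^{-1}ds$. The law $\QQ$ is stationary, with marginal $\frac1t\int_0^t\KK_sds$. The functional $h_T$ is convex, because relative entropy is jointly convex. Hence \eqref{super} gives, for every integer $T\ge1$,
$$
T\,h_1(\QQ)\le h_T(\QQ)\le h_{T+t}(\KK^\infty)\le(T/t+2)\,h_t(\KK).
$$
Divide by $T$ and let $T\to\infty$.
\end{proof}

\subsection{The marginals determine whether a Markov law exits}

\begin{prop}\label{prop.polar}
Let $\MM$ be a Markov law on $\Omega_1$. Let $\QQ$ be a law on $\Omega_1$ such that $\Ent(\QQ|\MM)<+\infty$ and $\QQ_t=\MM_t$ for all $t\in[0,1]$. If the path stays in $\D$ during $[0,1]$ $\QQ$-a.s., then it does so $\MM$-a.s.
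\end{prop}

Absolute continuity alone would only give the converse implication. The proof relies on the following lemma, which will be used in both directions of time.

\begin{lem}\label{lem.comp}
Let $(Y_t,0\le t\le1)$ be a left-continuous $\Sp$-valued process under a law $\MM$, and let $(\mathcal G_t)$ be its natural filtration, augmented by the $\MM$-null sets. Set $\mathcal V=\{t\in(0,1];\ Y_t\notin\D\}$ and
$$
E_{n,k}=\Big\{\mathcal V\cap\Big(\frac kn,\frac{k+1}n\Big]\ne\emptyset\Big\},\qquad S_n=\sum_{k=0}^{n-1}\MM\big[E_{n,k}\,\big|\,\mathcal G_{k/n}\big].
$$
Let $\QQ$ be a law such that $\Ent(\QQ|\MM)<+\infty$ and $\QQ[\mathcal V=\emptyset]=1$. Then:
\begin{enumerate}
\item[{\rm\bf 1.}] $\QQ(S_n)\le\Ent(\QQ|\MM)$ for all $n$.
\item[{\rm\bf 2.}] If $\MM$-a.s. $\mathcal V$ is empty or has a smallest element, then $\QQ(S_n)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf Step 1 (exponential bound).} By the measurable projection theorem, $E_{n,k}\in\mathcal G_{(k+1)/n}$. Since $e^p(1-p)\le1$, successive conditionings give
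\begin{equation}\label{expS}
\MM\big(e^{S_n}\one_{\mathcal V=\emptyset}\big)\le1 .
\end{equation}
Item {\bf 1} follows from \eqref{var}, applied to $S_n-a\one_{\mathcal V\ne\emptyset}$ with $a\to+\infty$.

Let $Z=d\QQ/d\MM$ and $G=\{\mathcal V=\emptyset,\ S_n>a\}$. By \eqref{expS}, $\MM[G]\le e^{-a}$ and $\MM(e^{S_n/2}\one_G)\le e^{-a/2}$. The inequality $zs\le z\log^+z+e^s$, with $s=S_n/2$, yields
$$
\QQ(S_n\one_{S_n>a})\le2\,\MM(\one_G\,Z\log^+Z)+2e^{-a/2}.
$$
As $Z\log^+Z\in L^1(\MM)$, the sequence $(S_n)$ is uniformly integrable under $\QQ$.

\medskip\noindent
{\bf Step 2 (convergence in probability).} Let $\rho=\inf\mathcal V$, with $\inf\emptyset=+\infty$, and put $\mathcal G_t=\mathcal G_1$ for $t\ge1$. Since $Y$ is left-continuous, $\mathcal V$ is a predictable set for the filtration $(\mathcal G_{t+})$, which satisfies the usual conditions. Under the assumption of item {\bf 2}, a.s. $\rho\in\mathcal V$ when $\rho<+\infty$; in particular $\rho>0$.

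We use two facts from \cite[Chapter I, \S2b]{JS}: the debut of a predictable set is a predictable time if its graph lies in the set, and a predictable time is a.s. announced. They give $(\mathcal G_{t+})$-stopping times $\rho_j<\rho$ with $\rho_j\uparrow\rho$, $\MM$-a.s.

We have $\{\rho_j\ge k/n\}\in\mathcal G_{k/n}$. On $\{\rho_j\ge k/n\}\cap E_{n,k}$ one has $k/n\le\rho_j<\rho\le(k+1)/n$, so these events are disjoint as $k$ varies. Therefore, for fixed $j$,
$$
\MM(S_n\one_{\rho_j>1})\le\sum_{k=0}^{n-1}\MM\big[\{\rho_j\ge k/n\}\cap E_{n,k}\big]\le\MM[\rho\le\rho_j+1/n]\xrightarrow[n\to\infty]{}0 .
$$
The events $\{\rho_j>1\}$ increase to $\{\mathcal V=\emptyset\}$, which carries $\QQ$, and $\QQ\ll\MM$. So $S_n\to0$ in $\QQ$-probability. Together with Step 1, this proves item {\bf 2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.polar}]
The reversed path $Y_t=X_{1-t}$ is left-continuous, and we apply Lemma \ref{lem.comp} to it. The event $E_{n,k}$ depends on the path $X$ before time $1-k/n$, while $\mathcal G_{k/n}$ is generated by the path from that time on. Since $\MM$ is Markov, $\MM[E_{n,k}|\mathcal G_{k/n}]$ is a function of $X_{1-k/n}$. This variable has the same law under $\QQ$ and $\MM$. Hence
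\begin{equation}\label{key}
\QQ(S_n)=\MM(S_n)=\sum_{k=0}^{n-1}\MM[E_{n,k}].
\end{equation}
By item {\bf 1} of the lemma and Fatou's lemma, the cardinality of $\mathcal V$ has $\MM$-expectation at most $\Ent(\QQ|\MM)$. So $\mathcal V$ is $\MM$-a.s. finite, and item {\bf 2} applies. By \eqref{key} again, $\MM[\mathcal V\ne\emptyset]\le\QQ(S_n)\to0$. Thus $\MM$-a.s. the path stays in $\D$ during $[0,1)$. Finally, $\MM_1(\D)=\QQ_1(\D)=1$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{th2}]
{\bf Step 1 (item A).} Clearly $J_\D\ge J$. If $\beta\in\cP_0(\D)$, then $J_\D(\beta)\le H(\QQ^\beta)=J(\beta)$.

Conversely, suppose that $J_\D(\beta)<+\infty$. There is a stationary law $\QQ$ with marginal $\beta$ which stays in $\D$ and has $H(\QQ)<+\infty$. Then $J(\beta)<+\infty$, and by \eqref{pyth} $\QQ$ has finite entropy with respect to $\QQ^\beta$ on $\cF_1$. Proposition \ref{prop.polar} gives $\QQ^\beta[\sD>1]=1$. By stationarity, $\beta\in\cP_0(\D)$. Since $I_\D=J_\D-\lambda_\D$, item {\bf A} is proved.

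\medskip\noindent
{\bf Step 2 (item B).} We first recall the standard argument for quasi-left-continuity of a strong Markov process under {\bf (C1)}. Let $T_n\uparrow T$ be bounded stopping times and $Y=\lim_nX_{T_n}$. For $f,g$ bounded and continuous, $\EE_x[f(X_{T_n})g(X_{T_n+t})]=\EE_x[(fP_tg)(X_{T_n})]$. Letting $n\to\infty$ and then $t\downarrow0$, we get $\EE_x[f(Y)g(X_T)]=\EE_x[f(Y)g(Y)]$. So $Y=X_T$ a.s.

Suppose that $\beta_n\to\beta$ as in the statement. By right-continuity, the path stays $\QQ^{\beta_n}$-a.s. in the support of $\beta_n$, so $J_\D(\beta_n)=J(\beta_n)$. The level sets of $J_\D$ are $\tau$-compact, hence weakly closed. So $J_\D(\beta)<+\infty$, that is, $\beta\in\cP_0(\D)$.

Conversely, let $\beta\in\cP_0(\D)$ and $\vep>0$. Set $\D_n=\{x;\ d(x,\D^c)>1/n\}$. By quasi-left-continuity, the process is in $\D^c$ at time $\lim_n\sigma_{\D_n}$ if this time is finite. So $(\D_n)$ is an exhaustion. Let $\mathcal N$ be the set of laws $\QQ$ such that $\QQ_0$ is within Prokhorov distance $\vep$ of $\beta$. It is a closed neighborhood of $\QQ^\beta$. By Proposition \ref{prop.low}, there is $n$ such that
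$$
\liminf_{T\to\infty}\frac1T\log\PP_\nu\big[R_T\in\mathcal N,\ L_T(\overline{\D_n})=1,\ T<\sD\big]\ge-J(\beta)-\vep .
$$
Apply Proposition \ref{prop.up} to the closed set $\{\QQ\in\mathcal N;\ \QQ_0(\overline{\D_n})=1\}$. This set must contain a law $\QQ$ with $H_\D(\QQ)\le J(\beta)+\vep$. Its marginal is $\vep$-close to $\beta$, is supported in $\overline{\D_n}\subset\D$, and satisfies $J(\QQ_0)\le J(\beta)+\vep$.

\medskip\noindent
{\bf Step 3 (item C).} Let $\beta\in\cP_0(\D)$. Apply Lemma \ref{lem.comp} on $\cF_1$, with $Y=X$, $\MM=\PP_\beta$ and $\QQ=\QQ^\beta$. The path is continuous and starts in $\D$, so the assumption of item {\bf 2} holds. By the Markov property of $\PP_\beta$ and the stationarity of $\QQ^\beta$,
$$
n\,\PP_\beta[\sD\le1/n]=\QQ^\beta(S_n)\longrightarrow0 .
$$
This gives \eqref{flux}, by monotonicity.

Conversely, assume \eqref{flux} and $J(\beta)<+\infty$. By stationarity and \eqref{var}, for every $a>0$,
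$$
a\,\QQ^\beta[\sD\le1]\le na\,\QQ^\beta[\sD\le1/n]\le J(\beta)+ne^a\,\PP_\beta[\sD\le1/n].
$$
Letting $n\to\infty$ and then $a\to\infty$, we get $\QQ^\beta[\sD\le1]=0$. So $\beta\in\cP_0(\D)$.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec.p3}

\begin{proof}[Proof of Theorem \ref{th3}]
We write $\pi=\pi_\D$. Recall that $\pi\sim m$.

\medskip\noindent
{\bf Step 1 (${\bf 3}\Rightarrow{\bf 4}\Rightarrow{\bf 1}\Rightarrow{\bf 2}$).} Assume {\bf 3}, and let $\beta\in\cP(\D)$ with $J(\beta)<+\infty$. Since $\beta(\D^c)=0$, $\tD=+\infty$ $\QQ^\beta$-a.s. The event $\{\sD\le1,\ \tD\ge2\}$ belongs to $\cF_2$ and is $\PP_\beta$-null, hence $\QQ^\beta$-null. So $\beta\in\cP_0(\D)$, and Theorem \ref{th2}{\bf A} gives {\bf 4}.

Taking the infimum in {\bf 4} gives $\lambda_\D=\inf_{\cP(\D)}J$, and then {\bf 1}. By Theorem \ref{th2}{\bf A}, one always has $J(\pi)=\lambda_\D$. So {\bf 1}, evaluated at $\pi$, gives {\bf 2}.

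\medskip
From now on, we assume that $\D$ is not Kac regular, and we prove that $\inf_{\cP(\D)}J<\lambda_\D$. The idea is to add to $\QQ^*$ a small proportion of paths which touch $\D^c$ without spending time there.

\medskip\noindent
{\bf Step 2 (paths which touch $\D^c$).} Let $g(x)=\PP_x[\sD<\tD]$. As $\delta\downarrow0$, the continuous functions $P_\delta^\D g(x)=\PP_x[\delta<\sD<\tD]$ increase to $g(x)$ on $\D$. So $g$ is positive on a nonempty open subset of $\D$, and $\pi(g)>0$. On $\{\sD<\tD\}$, $X_u\in\D$ for a.e. $u\in(\sD,\tD)$. By Fubini's theorem and right-continuity, there are $0<u<s$ such that the event
$$
E=\{\sD<u\le\tD,\ X_r\in\D\text{ for all }r\in[u,s]\}\in\cF_s
$$
satisfies $\PP_\pi[E]>0$. Since $P^\D_{s-u}(z,\cdot)\ll\pi$ for all $z\in\D$, the image of $\one_E\PP_\pi$ under $(X_0,X_s)$ has a density $q(x,y)$ with respect to $\pi\otimes\pi$.

\medskip\noindent
{\bf Step 3 (closing the loop).} Let $p_r(y,x)$ be a jointly measurable density of $P_r^\D(y,dx)$ with respect to $\pi$. By Lemma \ref{lem.min}, $\int_0^\infty p_r(y,x)\,dr>0$ for a.e. $(x,y)$. So there is $r>0$ such that the function $k(x,y)=q(x,y)\wedge p_r(y,x)$ has a positive integral $c$ with respect to $\pi\otimes\pi$. With the convention $0/0=0$, define laws on $\Omega_s$ and $\Omega_r$ by
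$$
d\KK'=\frac{k(X_0,X_s)}{c\,q(X_0,X_s)}\,\one_E\,d\PP_\pi,\qquad
d\KK''=\frac{k(X_r,X_0)}{c\,p_r(X_0,X_r)}\,\one_{r<\sD}\,d\PP_\pi .
$$
The pair $(X_0,X_s)$ under $\KK'$ and the pair $(X_r,X_0)$ under $\KK''$ both have the law $c^{-1}k\,\pi\otimes\pi$. Hence $\KK=\KK'\star\KK''$ is well defined on $\Omega_t$, where $t=s+r$, and $\KK_0=\KK_t$. Both densities above are at most $1/c$, so
$$
\Ent(\KK|\PP_\pi)=\Ent(\KK'|\PP_\pi)+h_r(\KK'')\le2\log(1/c).
$$
Under $\KK$, the path a.s. visits $\D^c$ and spends no time there.

\medskip\noindent
{\bf Step 4 (perturbation of $\QQ^*$).} On $\Omega_t$, let $\KK^\vep=(1-\vep)\QQ^*+\vep\KK$. The laws $\QQ^*$ and $\KK$ are mutually singular, because $\QQ^*$ stays in $\D$. Therefore
\begin{align*}
h_t(\KK^\vep)\le\Ent(\KK^\vep|\PP_\pi)&=(1-\vep)h_t(\QQ^*)+\vep\Ent(\KK|\PP_\pi)+\vep\log\vep+(1-\vep)\log(1-\vep)\\
&\le\lambda_\D t+\vep\log(\vep/c^2).
\end{align*}
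Take $0<\vep<c^2$, so that $h_t(\KK^\vep)<\lambda_\D t$. We have $\KK^\vep_0=\KK^\vep_t$, and $\beta=\frac1t\int_0^t\KK_v^\vep\,dv$ belongs to $\cP(\D)$. By item {\bf 2} of Lemma \ref{lem.opt}, $J(\beta)<\lambda_\D$. So assertion {\bf 2} fails.
\end{proof}

\section{Examples}\label{sec.ex}

\subsection{Langevin processes and equations driven by a L\'evy noise}
Let $\Sp$ be an open subset of $\mathbb R^n$, and suppose that the $\Sp$-valued process $X$ solves
\begin{equation}\label{sde}
dX_t=\mathbf b(X_t)\,dt+dZ_t,
\end{equation}
where $Z$ is a possibly degenerate L\'evy process. All the examples of \cite{GNW} have this form. They are the equations driven by an $\alpha$-stable process, the overdamped Langevin process ($Z=B$, a Brownian motion), and the kinetic Langevin process
\begin{equation}\label{kin}
dx_t=v_t\,dt,\qquad dv_t=\mathbf c(x_t,v_t)\,dt+dB_t .
\end{equation}
We say that $\D$ has a continuous (resp. Lipschitz) boundary if it is locally the region below a continuous (resp. Lipschitz) graph. Precisely, $\Sp\cap\partial\D$ is covered by countably many open sets $O_j\subset\Sp$ with $\D\cap O_j=\{g_j<0\}\cap O_j$, where $g_j$ is continuous (resp. Lipschitz) on $\mathbb R^n$ and $g_j(y+ae_j)=g_j(y)+a$ for some unit vector $e_j$ and all $y\in\mathbb R^n$, $a\in\mathbb R$.

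\begin{prop}\label{prop.ex}
The set $\D$ is Kac regular in each of the following cases.
\begin{enumerate}
\item[{\rm\bf a.}] $\mathbf b$ is locally Lipschitz on $\Sp$, {\rm\bf (H1)} holds, and $\D$ has a Lipschitz boundary.
\item[{\rm\bf b.}] $Z=B$, $\mathbf b$ is locally bounded on $\Sp$, and $\D$ has a continuous boundary.
\item[{\rm\bf c.}] $X$ solves \eqref{kin} on $\Sp=\Sp_0\times\mathbb R^d$, $\mathbf c$ is locally bounded on $\Sp$, and $\D=\mathscr O\times\mathbb R^d$, where $\mathscr O$ has a continuous boundary in $\Sp_0$.
\end{enumerate}
\end{prop}

By Theorem \ref{th3}, the conjecture \eqref{conj} thus holds for all the processes treated in \cite{GNW}, on domains with these boundaries. For Brownian motion, case {\bf b} is in \cite{HZ}.

\begin{proof}
We begin with case {\bf a}. Choose globally Lipschitz vector fields $\mathbf b_i$ on $\mathbb R^n$ such that, on any compact subset of $\Sp$, $\mathbf b_i=\mathbf b$ for $i$ large. Let $\Phi^i_u(y)$ be the solution of \eqref{sde} with drift $\mathbf b_i$ and initial point $y$. On a bounded time interval, $X$ coincides with $\Phi^i(X_0)$ for $i$ large.

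\medskip\noindent
{\bf Step 1 (densities).} By Gronwall's lemma, $y\mapsto\Phi^i_s(y)$ is bi-Lipschitz for each path of $Z$. Hence, if $A$ is Lebesgue null, $P_s^\D(y,A)=0$ for a.e. $y\in\D$, and then for all $y\in\D$ by {\bf (H1)}. So $P_s^\D(y,\cdot)$ is absolutely continuous for $s>0$.

\medskip\noindent
{\bf Step 2 (tangencies are exceptional).} Let $l_i$ be a Lipschitz constant of $\mathbf b_i$. For $a>0$, Gronwall's lemma gives $|\Phi_u^i(y+ae_j)-\Phi_u^i(y)-ae_j|\le a(e^{l_iu}-1)$. Since $g_j$ is Lipschitz, there is $t_{ij}>0$ such that
\begin{equation}\label{mono}
g_j(\Phi^i_u(y+ae_j))\ge g_j(\Phi_u^i(y))+a/2\qquad\text{for all }y,\ a>0,\ u\le t_{ij}.
\end{equation}
Let $N(y)$ be the event that $\sup_{\zeta\le u<t}g_j(\Phi_u^i(y))=0$ for some $i$ and $j$, some $\zeta$ equal to $0$ or to a jump time of $Z$, and some rational $t\in(\zeta,t_{ij}]$. For a fixed path of $Z$, there are countably many choices of $(i,j,\zeta,t)$. By \eqref{mono}, each of them gives at most one point $y$ on each line parallel to $e_j$. By Fubini's theorem, $N(y)$ has probability $0$ for a.e. $y$.

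\medskip\noindent
{\bf Step 3 (conclusion).} Suppose that $X_0\in\D$ and $\sD<\tD$. By right-continuity, the path stays in $\overline\D$ before $\tD$. So $X_{\sD}\in\partial\D\cap O_j$ for some $j$. Take rationals $s,t>0$ with $s<\sD<s+t<\tD$. Let $\zeta=\sD-s$ if the path jumps at $\sD$, and $\zeta=0$ otherwise. If $t$ is small enough, the path stays in $\overline\D\cap O_j$ during $[s+\zeta,s+t)$, and the supremum of $g_j(X)$ over this interval is $0$. So $N(X_s)$ occurs for the noise $Z_{s+\cdot}-Z_s$, which is independent of the past. By Steps 1 and 2, on $\{s<\sD\}$ this has probability $0$. Taking the union over rational $s$ proves case {\bf a}.

In cases {\bf b} and {\bf c}, consider first the free process, with $\mathbf b=0$ or $\mathbf c=0$. Its transition laws are nondegenerate Gaussian laws, which replaces Step 1. Its flow commutes with translations of the position, so \eqref{mono} holds when $g_j$ is only continuous. Steps 2 and 3 show that, for the free process, the event $\{\sD<\tD,\ X_{\sD}\in\Sp\}$ is null. By Girsanov's theorem, the law of $X$ stopped at a fixed time or on leaving a relatively compact open subset of $\Sp$, whichever comes first, is absolutely continuous with respect to that of the stopped free process. The conclusion follows.
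\end{proof}

\subsection{A counterexample without a slit}
The failure of \eqref{conj} cannot be repaired by requiring $\D$ to be the interior of its closure. The following construction is in the spirit of the examples of Hedberg and Stollmann reported in \cite{BG}.

Let $dX_t=-X_t\,dt+dB_t$ in $\mathbb R^d$, $d\ge2$. This process satisfies {\bf (C1)}--{\bf (C5)} on every bounded domain \cite[Section 2.1]{GNW}. Let $\mathscr B$ be the open unit ball, $\Sigma\subset\mathscr B$ a closed $(d-1)$-dimensional disc, and $x_0\in\mathscr B\setminus\Sigma$. Starting from $x_0$, the process hits $\Sigma$ before leaving $\mathscr B$ with some probability $p>0$.

Choose distinct points $x_k\in\mathscr B\setminus(\Sigma\cup\{x_0\})$, $k\ge1$, whose set of accumulation points is $\Sigma$. Points are polar. So there are disjoint closed balls $\mathscr B_k\subset\mathscr B\setminus(\Sigma\cup\{x_0\})$, centered at the $x_k$, such that $\mathscr B_k$ is hit before leaving $\mathscr B$ with $\PP_{x_0}$-probability at most $p2^{-k-1}$. The set
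$$
\D=\mathscr B\setminus\Big(\Sigma\cup\bigcup_{k\ge1}\mathscr B_k\Big)
$$
is open, bounded and connected, and it is the interior of its closure. With probability at least $p/2$, the path hits $\Sigma$ and none of the $\mathscr B_k$ before leaving $\mathscr B$. As $\Sigma$ is Lebesgue null, $\PP_{x_0}[\sD<\tD]\ge p/2$. By Theorem \ref{th3}, \eqref{conj} fails for $\D$. The rate function is still given by Theorem \ref{th2}.

\subsection{Domains of finite volume}
Let $dX_t=\mathbf b\,dt+dB_t$ in $\mathbb R^d$, with a constant vector $\mathbf b\ne0$. This process is transient, so {\bf (C3)} fails. Let $\D$ be a connected open set of finite volume, possibly unbounded. Conditions {\bf (H1)} and {\bf (H2)} are classical in this case. Since $P_1^\D(x,A)\le(2\pi)^{-d/2}|A|$, the set $\D$ itself is uniform. So {\bf (H3)} holds with $K=\D$, $W=1$ and $b=0$. Theorems \ref{th1}, \ref{th2} and \ref{th3} therefore apply, for every initial law $\nu\in\cP(\D)$.

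\end{document}
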